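# Most Powerful Tests under P-hacking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical value can be raised until a test keeps its size against a scientist who p-hacks. This does not tell us which test to use, or how much evidence survives p-hacking. We answer both questions with a Neyman–Pearson lemma for a scientist who has hidden, random resources and responds optimally to the test. The results are exact and hold for general distributions. If she can suppress any result, the most powerful test sums the amounts by which the reported log-likelihood ratios exceed a reservation value. If she can stop, restart, and hide studies but cannot edit them, the most powerful test asks for one study whose likelihood ratio exceeds a threshold. The two practices have very different prices. To detect a small normal mean $\theta$ with 5% size and 80% power, restarts multiply the required resources by 3.5. Suppression makes them exponential in $1/\theta^2$, whatever test is used.

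## 1. Introduction

**Testing under p-hacking.** A scientist who is rewarded for significance can repeat experiments, choose when to stop, and leave unfavorable data unreported. McCloskey and Michaillat (2023) study a scientist who completes each new experiment with probability $\gamma$, reports her best result, and adapts to the critical value. They compute the critical value that restores the size of the test.

**What a corrected critical value leaves open.** In classical theory, the Neyman–Pearson lemma says which valid test to use and how much power is attainable. To our knowledge there is no counterpart for this model. The difficulty is that each test induces its own p-hacking, so the distribution of the reported data changes with the test.

Nor is it clear that a higher critical value is the right correction. It ignores every result but the best. It also loses its guarantee if the scientist decides after each experiment whether to pool or to start afresh. With a one-sided critical value $z^*$, pooling is the better move after any $z$-statistic above $(\sqrt2-1)z^*$.

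**This paper's solution.** We optimize over all tests, against all strategies, for two forms of p-hacking. Under *suppression*, the scientist reports any subset of her results. Under *restarts*, she runs as many studies as she likes, stops each when she likes, and hides any of them, but she cannot delete data from the middle of a study.

**Optimal test under suppression.** The most powerful test rejects when $\sum_i[\ln(\ell_i/c)]_+$ is large (theorem 1). Here $\ell_i$ is the likelihood ratio of the $i$th reported result, and $c$ solves one scalar equation. The statistic is optimal at every significance level, for one scientist or for a whole literature.

**Optimal test under restarts.** The most powerful test rejects when a single reported study has a large likelihood ratio (theorem 2). Nothing is gained by asking for several studies or by prescribing a sample size. Whatever she believes, the scientist responds by abandoning a study as soon as its likelihood ratio falls below one.

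**Price of p-hacking.** Since these tests are optimal, their power measures the damage that no correction can repair. Restarts cost a constant factor in resources. Suppression reduces $m$ normal observations to the equivalent of order $\ln m$. At the calibration of McCloskey and Michaillat, a large literature subject to suppression retains 26% of its information.

**Idea of the proofs.** In each case we find one way for a scientist with a true null hypothesis to imitate a scientist with a real effect. She uses rejection sampling, on individual results in the first case and on entire attempts in the second. This single imitation bounds the power of every test, and our tests attain the bound.

**Existing work on disclosure.** Suppression is an evidence game in the tradition of Dye (1985). Finite games of this kind are well understood and can be solved by algorithms (Glazer and Rubinstein 2006; Hart, Kremer, and Perry 2017). Jiang (2019) treats a given string of signals that can be truncated at one end.

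The closest paper is Gao (2022), in which a sender drops observations from a sample of unknown size in order to imitate a better state. Because the finite-sample game is hard to compute, Gao solves its limit with a continuum of data. Theorem 1 gives a closed form in finite samples, for two hypotheses and geometric resources.

Felgenhauer and Schulte (2014) and Herresthal (2022) study hidden experimentation with binary outcomes. Di Tillio, Ottaviani, and Sørensen (2021) study selection from a sample of known size. Tetenov (2016), Bates et al. (2022), and Chugg, Ghosh, and Ramdas (2026) design tests around the agent's incentives to undertake research.

**Existing work in statistics.** Least favorable pairs and censored likelihood ratios come from Huber (1965). Our first statistic resembles the truncated product of Zaykin et al. (2002). The scientist's response in theorem 2 is the CUSUM rule of Page (1954). That rule is optimal for change detection (Moustakides 1986), in modified form under discounting (Poor 1998; Tartakovsky et al. 2021), and for search among many hypotheses (Lai et al. 2011). In those problems the decision maker sees all the data. Our reduction to optimal stopping is in their spirit. Logarithmic rates also arise for normal data missing not at random (Ma et al. 2024).

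**Scope.** The exact results use memoryless resources and known bounds on $\gamma$. They concern simple hypotheses, with an extension to one-sided normal hypotheses. Manipulations inside an experiment, such as specification search, are covered only for finite outcome spaces (proposition 1). Fabrication is excluded.

## 2. Model of testing with hidden research

### 2.1. Hypotheses

Experiments yield iid outcomes $X_1,X_2,\ldots$ in an arbitrary measurable space. An experiment is the smallest unit of data: it may be one observation or a whole trial. Outcomes have distribution $P_0$ under the null hypothesis and $P_1$ under the alternative, and $P_1$ has density $L$ with respect to $P_0$. The corresponding expectations are $E_0$ and $E_1$.

### 2.2. Resources

The scientist can complete $K$ experiments, where $K$ is independent of the outcomes and $P(K\ge n)=\gamma^n$. The mean of $K$ is $m=\gamma/(1-\gamma)$. She learns $K$ when her resources run out, and she can still submit a report at that point. The journal never observes $K$.

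We let $\gamma=\gamma_0$ under the null and $\gamma=\gamma_1$ under the alternative, with $0<\gamma_1\le\gamma_0<1$. Extra resources can only help the scientist. These values are therefore the worst cases for a journal that knows only that $\gamma\in[\gamma_1,\gamma_0]$. From now on, the *likelihood ratio* of an outcome is
$$\ell=\frac{\gamma_1}{\gamma_0}L,$$
which equals $L$ when $\gamma$ is known.

### 2.3. Two forms of p-hacking

**Suppression.** The scientist reports any subsequence of $X_1,\ldots,X_K$.

**Restarts.** Before each experiment, the scientist assigns it to a new study or to any existing study, in light of everything she has seen. She reports any collection of studies, each cut off at a point of her choosing.

In both cases she may randomize, and the report carries no trace of what she left out.

### 2.4. Size and power

A *test* assigns to each report a probability of rejecting the null hypothesis. It is *nonrandomized* if this probability is always 0 or 1. The scientist wants a rejection. The *size* of a test is the supremum of the rejection probability over her strategies under the null. Its *power* is the same supremum under the alternative.

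Size is thus guaranteed whatever the scientist believes. For our optimal tests, one strategy attains both suprema, so she does not need to know which hypothesis is true.

McCloskey and Michaillat condition on the first experiment being completed. For tests that do not reject on an empty report, their convention only divides the probabilities by $\gamma$.

## 3. Optimal test under suppression

### 3.1. Reservation value

Define $c$ by
$$(1-\gamma_0)\,c+\gamma_0E_0\min(\ell,c)=1. \tag{1}$$
The left side is continuous, strictly increasing, unbounded, and at most 1 at $c=1$. So there is a unique solution, and $c\ge1$. When $\gamma$ is known, (1) reads $c-1=m\,E_0(L-c)_+$, which has the form of the reservation-wage equation of McCall (1970).

### 3.2. Most powerful test

We allow a known number $J\ge1$ of scientists with independent data and resources. Each has her own distributions and completion probabilities, and so her own $\ell$ and $c$. The *score* of their reports is
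$$S=\sum_{\text{reported outcomes }x}\left[\ln\frac{\ell(x)}{c}\right]_+ . \tag{2}$$
The *score test* rejects if $S>h$, and rejects with probability $\rho$ if $S=h$. The constants $h$ and $\rho$ are set so that the null rejection probability is $\alpha$ when all outcomes are reported.

**Theorem 1.** *Under suppression, for every $\alpha\in(0,1)$, the score test has size $\alpha$ and is most powerful among all tests of size at most $\alpha$. Whatever a scientist believes, it is optimal for her to run every experiment and report every outcome with $\ell>c$.*

The proof is in appendix A.1. Suppose that under the null the scientist keeps each outcome with probability $\min(\ell/c,1)$. Equation (1) then makes unfavorable outcomes appear in her report exactly as they would in an honest report of a real effect. Only the excess over $c$ distinguishes the two hypotheses.

**Normal outcomes.** Let $P_0=N(0,1)$ and $P_1=N(\theta,1)$ with $\theta>0$. The score is $\theta\sum_i(X_i-z)_+$, where $z$ solves $\ell(z)=c$. It increases in each outcome. The test is therefore also maximin for testing a mean at most 0 against a mean at least $\theta$.

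### 3.3. Manipulation within experiments

The scientist may also be able to alter an experiment, for instance by trimming it or switching its outcome variable. Write $y\preceq x$ if she can turn outcome $x$ into outcome $y$, where $\preceq$ is reflexive and transitive. The *isotonic regression* of $L$ is the $\preceq$-increasing function closest to $L$ in mean square under $P_0$.

**Proposition 1.** *Suppose that outcomes lie in a finite set on which $P_0$ has full support, and that scientists can both alter and suppress them. Then theorem 1 holds with $L$ replaced by its isotonic regression.*

The proof is in appendix A.2. The journal only has to solve the evidence game for a single experiment. Formula (2) then accounts for any amount of hidden repetition.

## 4. Optimal test under restarts

### 4.1. Restart rule

The likelihood ratio of a study is the product of $\ell$ over its outcomes. For $k\ge0$, the *threshold test* rejects if some nonempty reported study has a likelihood ratio above $k$.

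Under the *restart rule*, the scientist keeps one study open and abandons it when its likelihood ratio falls below one. In the end she reports the initial segment of a study that has the highest likelihood ratio. After $n$ experiments, the likelihood ratio of her current study is
$$R_n=\max(R_{n-1},1)\,\ell(X_n),\qquad R_0=1. \tag{3}$$
Let $\alpha_k$ and $\pi_k$ be the probabilities, under the null and the alternative, that $R_n>k$ for some $1\le n\le K$.

### 4.2. Most powerful test

**Theorem 2.** *Under restarts, the following statements hold for every $k\ge0$.*

1. *The threshold test has size $\alpha_k$ and power $\pi_k$. The restart rule is optimal whatever the scientist believes.*
2. *No nonrandomized test of size at most $\alpha_k$ has power above $\pi_k$.*
3. *If $\ell$ has no atoms under $P_0$, then $\alpha_k$ takes every value in $(0,\gamma_0]$ as $k$ varies. The maximal power of randomized tests, as a function of size, is the least concave majorant of the points $(\alpha_k,\pi_k)$, $(0,0)$, and $(1,1)$.*

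The proof is in appendix A.3. The competing tests may demand replications, minimum sample sizes, or any pattern in the data. None of these helps. Randomization can do no more than mix two thresholds, counting the tests that always or never reject.

**Normal outcomes.** When $\gamma$ is known, the threshold test rejects if the $z$-statistic of a study with $n$ observations exceeds
$$z(n)=\frac{\ln k}{\theta\sqrt n}+\frac{\theta\sqrt n}{2}. \tag{4}$$
The optimal critical value thus depends on the reported sample size. It is high for small studies, which are cheap to repeat. Since $R_n$ increases in each outcome, the size guarantee extends to all negative means, and the power guarantee to all means above $\theta$.

## 5. Price of p-hacking

In this section $P_0=N(0,1)$, $P_1=N(\theta,1)$, and $\gamma_0=\gamma_1=\gamma$. We write $\bar\Phi$ for the standard normal survival function. The *benchmark* is a journal that sees all outcomes and applies the classical likelihood-ratio test. The proofs are in appendices A.4–A.6.

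### 5.1. Restarts

**Proposition 2.** *Let $\theta\to0$ and $\theta^2m\to\tau\in(0,\infty)$. Let $\varepsilon>0$ solve $\varepsilon(1+\varepsilon)=2/\tau$. For fixed $k=e^h>1$,*
$$\alpha_k\to\frac{1+2\varepsilon}{(1+\varepsilon)e^{-\varepsilon h}+\varepsilon e^{(1+\varepsilon)h}},\qquad \pi_k\to\frac{1+2\varepsilon}{(1+\varepsilon)e^{\varepsilon h}+\varepsilon e^{-(1+\varepsilon)h}}.$$
*The benchmark with threshold $e^h$ has limiting size $\varepsilon e^{-(1+\varepsilon)h}/(1+2\varepsilon)$ and limiting power $(1+\varepsilon)e^{-\varepsilon h}/(1+2\varepsilon)$.*

Restarts therefore preserve the classical rate. Effects of order $1/\sqrt m$ remain detectable.

### 5.2. Suppression by one scientist

The next result does not require geometric resources.

**Proposition 3.** *Let $m\to\infty$. Suppose that $K/m$ converges in distribution to $\Lambda$, where $\ln\Lambda$ has a log-concave density, and that $\theta\sqrt{2\ln m}\to\eta\in(0,\infty)$. Under suppression, the maximal power at size $\alpha$ converges to*
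$$P(e^\eta\Lambda>q),\qquad\text{where } P(\Lambda>q)=\alpha.$$
*For geometric resources the limit is $\alpha^{\exp(-\eta)}$. It is attained, for all $\eta$ at once, by a test that counts the results above a fixed high cutoff.*

Effects smaller in order than $1/\sqrt{\ln m}$ are thus undetectable by any test. In this sense $m$ results that can be suppressed are worth order $\ln m$ honest ones.

### 5.3. Suppression in a literature

**Proposition 4.** *Fix $\gamma$, and let $z$ solve $z=m\,E_0(X-z)_+$. Let the number $J$ of identical scientists grow, with $\theta=t/\sqrt{Jm}$ for a fixed $t>0$. Under suppression, the maximal power at size $\alpha$ converges to*
$$\bar\Phi\left(\bar\Phi^{-1}(\alpha)-t\sqrt{\bar\Phi(z)}\right).$$
*The benchmark has the same limit with $\bar\Phi(z)$ replaced by 1.*

The share of information that survives suppression is $\bar\Phi(z)$, which is the share of results worth reporting.

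## 6. Numerical illustration

**Information in a literature.** At the completion probability $\gamma=80\%$ calibrated by McCloskey and Michaillat, proposition 4 gives $z=0.64$. The best meta-analysis sums the excess of each reported $z$-statistic over 0.64, and it retains 26% of the information. The share is 32% at $\gamma=70\%$ and 18% at $\gamma=90\%$.

**Resources needed under restarts.** We now require 5% size and 80% power. In proposition 2, the benchmark needs $\varepsilon=0.146$, or $m\approx12.0/\theta^2$. The threshold test needs $\varepsilon=0.0452$ and $h=5.88$, or $m\approx42.4/\theta^2$. The ratio is 3.5. The critical value (4) is then lowest at $n=2h/\theta^2$, where it equals 3.43.

**Resources needed under suppression.** With geometric resources, proposition 3 requires $\eta=\ln(\ln0.05/\ln0.8)=2.60$. Hence $\ln m\sim3.37/\theta^2$ as $\theta\to0$.

**Comparison with the best-result test.** A test that uses only the best result rejects with odds $m\bar\Phi(z^*-\theta)$. In the limit of proposition 3, the alternative multiplies these odds by $e^\eta$. Reaching 80% power at 5% size then takes $\eta=\ln76=4.33$. Since $\theta$ grows with the square root of an experiment's sample size, this test needs experiments 2.8 times as large as the optimal test does.

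## 7. Conclusion

### 7.1. Summary

We have found the most powerful tests against two broad forms of p-hacking. Both are built from likelihood ratios, and both leave the scientist with a best response that does not depend on her beliefs. Their power shows how much evidence remains once p-hacking is fully accounted for.

### 7.2. Comparison with the registration of studies

A registry that recorded every experiment would reveal $K$. The journal could then insist on seeing all outcomes and recover the benchmark. Such a registry is hard to enforce, because it must rule out private research.

A weaker reform only certifies that a reported study has no gaps, for instance through a tamper-proof data log. This moves science from suppression to restarts. For small effects it delivers most of the gain: the required resources fall from exponential in $1/\theta^2$ to a constant multiple of the benchmark.

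## Appendix A. Proofs

### A.1. Proof of theorem 1

**Size and best response.** Call $(X_1,\ldots,X_K)$ a scientist's *record*. Deleting an outcome never raises the score, and deleting one with $\ell\le c$ leaves it unchanged. So in every realization, the highest attainable score is that of the full records. This gives the size of the test and the optimal strategy.

**Imitation.** Consider one scientist under the null. She runs all her experiments and keeps each outcome independently with probability $\min(\ell/c,1)$. Let $d=1-E_0\min(\ell/c,1)$ be the probability that an outcome is dropped. Equation (1) says that $1-\gamma_0d=1/c$.

A kept sequence of length $n$ has $n+1$ gaps. Summing over the number of dropped outcomes in a gap gives the factor $1/(1-\gamma_0d)=c$. The kept sequence therefore has distribution
$$Q(dx_1\cdots dx_n)=c(1-\gamma_0)\prod_{i=1}^n\gamma_0\min(\ell(x_i),c)\,P_0(dx_i).$$
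Under the alternative, the full record has distribution
$$Q'(dx_1\cdots dx_n)=(1-\gamma_1)\prod_{i=1}^n\gamma_0\,\ell(x_i)\,P_0(dx_i).$$
Since $\ell=\min(\ell,c)\max(\ell/c,1)$, we obtain
$$\frac{dQ'}{dQ}=\frac{1-\gamma_1}{c(1-\gamma_0)}\,e^{S}.$$

With $J$ scientists, let $Q$ and $Q'$ denote the product measures. Their likelihood ratio is again a positive constant times $e^S$.

Only outcomes with $\ell<c$ are ever dropped. So $S$ has the same distribution under $Q$ as on the full records under the null. The score test is therefore the Neyman–Pearson test of level $\alpha$ for $Q$ against $Q'$.

**Comparison with other tests.** Take any test of size at most $\alpha$ and any strategies. Let $f$ be the resulting rejection probability, conditional on the records. A strategy that stops early simply ignores the end of its record. Under the alternative, the rejection probability is $\int f\,dQ'$.

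Under the null, the scientists can thin their records as above and then apply the same strategies to what they kept. The resulting reports are feasible, so $\int f\,dQ\le\alpha$. By the Neyman–Pearson lemma, $\int f\,dQ'$ is at most the power of the score test. ∎

### A.2. Proof of proposition 1

Let $\bar L$ be the isotonic regression. We use two standard properties (Robertson, Wright, and Dykstra 1988, chapter 1). The residual $L-\bar L$ has $P_0$-integral zero on each level set of $\bar L$. It has nonpositive $P_0$-integral on each $\preceq$-increasing set.

Let $B=\{\bar L=b\}$ be a level set with $b>0$, and let $U$ be an increasing set. The set $(U\cap B)\cup\{\bar L>b\}$ is also increasing. The two properties give
$$P_1(B)=bP_0(B),\qquad P_1(U\cap B)\le bP_0(U\cap B).$$
Hence $P_0(\cdot\mid B)$ stochastically dominates $P_1(\cdot\mid B)$ for $\preceq$. By the theorem of Strassen (1965), these distributions have a coupling $(X,X')$ with $X'\preceq X$.

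Under the null, the scientist can thus convert $P_0(\cdot\mid B)$ into $P_1(\cdot\mid B)$ on each such level set. She leaves outcomes with $\bar L=0$ alone. The altered outcomes have a distribution $\bar P_0$ with $dP_1=\bar L\,d\bar P_0$, and the value of $\bar L$ is unchanged.

The proof of theorem 1 now applies to the pair $(\bar P_0,P_1)$. Alteration cannot raise the score because $\bar L$ is increasing. The imitation is feasible because $\preceq$ is transitive. ∎

### A.3. Proof of theorem 2

**Size and best response.** Fix $k$, any distribution of outcomes, and any completion probability $\gamma$. Let $p(r)$ be the probability that recursion (3), started from $R_0=r$, exceeds $k$ at some step $1\le n\le K$. The function $p$ is nondecreasing and is constant on $[0,1]$. With $r'=\max(r,1)\ell$, it satisfies
$$p(r)=\gamma\,E\left[\mathbf 1\{r'>k\}+p(r')\,\mathbf 1\{r'\le k\}\right]. \tag{5}$$

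The restart rule obtains a rejection with probability $p(1)$. To bound any other strategy, give each study its own recursion (3). Its value $R$ is at least the likelihood ratio of the study. Let $D$ be the sum over studies of the nonnegative terms $p(R)-p(1)$.

When an experiment is attempted in a study, update that study's $p(R)$ as follows:

- set it to 0 if resources run out;
- set it to 1 if the new $R$ exceeds $k$;
- otherwise set it to $p$ of the new $R$.

Stop the process in the first two cases. By (5), $D$ is a martingale starting at 0. It never falls below $-p(1)$, and it ends at or above $1-p(1)$ if some recursion exceeds $k$. By Fatou's lemma, this event has probability at most $p(1)$. This proves part 1.

**A monotonicity property.** Write $W$ and $Y$ for the function $p$ under the null and the alternative, so $W(1)=\alpha_k$ and $Y(1)=\pi_k$. Define
$$g(r)=C[1-W(r)]-r[1-Y(r)],\qquad C=k\,\frac{1-Y(k)}{1-W(k)}\ge0 .$$
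Then $g(k)=0$. Apply (5) to $W$ and $Y$, and use $\gamma_1\,dP_1=\gamma_0\ell\,dP_0$. For $r\ge1$ this gives
$$g(r)=(1-\gamma_0)C-(1-\gamma_1)r+\gamma_0E_0\,g(\min(r\ell,k)). \tag{6}$$

We claim that $g$ is nonincreasing. Let
$$\delta=\sup\{g(r')-g(r):0\le r\le r'\le k\},$$
which is finite and nonnegative. For $1\le r\le r'$, equation (6) gives $g(r')-g(r)\le\gamma_0\delta$. On $[0,1]$, $g$ is linear with slope $-(1-\pi_k)<0$. So $g(r')-g(r)\le\gamma_0\delta$ whenever $r\le r'$. Hence $\delta\le\gamma_0\delta$, so $\delta=0$ and the claim follows.

In particular $g(\min(r,k))=g(r)_+$. Define
$$V(r)=r-C(1-\alpha_k)+g(r)_+,\qquad H(r)=r-C(1-\alpha_k)+g(r),$$
so that $H\le V$. For $r\le1$ we have $H(r)=r\pi_k$. Combining this with (6), for all $r\ge0$,
$$H(r)=\min(r,1)\Big\{(1-\gamma_0)C\alpha_k+\gamma_0E_0V\big(\max(r,1)\ell\big)\Big\}. \tag{7}$$

**Reducing a test to stopping times.** Take any test and any strategy $\sigma$. We may assume that $\sigma$ draws its random seed at the start, never stops voluntarily, and submits the best available report.

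Number the outcomes $X_1,X_2,\ldots$ in the order in which they are collected. Let $A_n$ be the highest rejection probability among the reports available after $n$ experiments. The sequence $A_n$ is nondecreasing. For $u\in(0,1)$, let $T_u=\min\{n\ge0:A_n>u\}$. This is a stopping time for the seed and the outcomes. It is either identically 0 or always at least 1. Under the alternative, $\sigma$ obtains a rejection with probability
$$E_1A_K=\int_0^1P_1(T_u\le K)\,du. \tag{8}$$

**Imitation.** Under the null, let the scientist proceed in *attempts*. In each attempt she runs $\sigma$ from scratch, with new studies and a new seed. She computes (3) from all the outcomes of the attempt, in the order collected. After its $n$th experiment, she continues the attempt with probability $\min(R_n,1)$, and otherwise begins a new one. When resources run out, she submits the best report available from any single attempt.

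Fix a stopping time $T\ge1$. Let $s_0=1$ and $s_n=\prod_{j=1}^n\min(R_j,1)$. An attempt reaches $T$ with probability $a$, and runs out of resources before $T$ with probability $b$, where
$$a=E_0\big[\gamma_0^Ts_{T-1}\big],\qquad b=(1-\gamma_0)\,E_0\sum_{0\le n<T}\gamma_0^ns_n .$$
Terms containing $\gamma_0^T$ are zero when $T=\infty$.

In the remaining case the attempt is abandoned before $T$. Since resources are memoryless, the next attempt then faces the same probabilities. So some attempt reaches $T$ with probability
$$x(T)=\frac{a}{a+b}.$$
Set $x(0)=1$. The imitation strategy does not depend on $u$, so
$$\text{size}\ \ge\ \int_0^1x(T_u)\,du. \tag{9}$$

**Bounding one stopping time.** We show that for every $T\ge1$,
$$x(T)\le\alpha_k\quad\Longrightarrow\quad P_1(T\le K)\le\pi_k. \tag{10}$$

By induction, $\prod_{j\le n}\ell(X_j)=s_{n-1}R_n$. Therefore
$$P_1(T\le K)=E_0\big[\gamma_0^Ts_{T-1}R_T\big]. \tag{11}$$
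For $n\ge1$, define
$$Z_n=\gamma_0^ns_{n-1}V(R_n)+(1-\gamma_0)C\alpha_k\sum_{j=0}^{n-1}\gamma_0^js_j .$$
By (7), $E_0Z_1=H(1)=\pi_k$. Also by (7), the conditional expectation of $Z_{n+1}-Z_n$ under the null is
$$\gamma_0^ns_{n-1}\,[H(R_n)-V(R_n)]\le0 .$$

So $Z$ is a supermartingale. It is bounded below because $V(r)\ge r-C(1-\alpha_k)\ge-C$. Optional stopping and Fatou's lemma, together with this lower bound on $V$ and (11), give
$$\pi_k\ \ge\ P_1(T\le K)-C\big[(1-\alpha_k)a-\alpha_kb\big].$$
The bracket is nonpositive when $x(T)\le\alpha_k$. This proves (10).

**Nonrandomized tests.** For a nonrandomized test, $T_u$ is a single stopping time $T$. If the size is at most $\alpha_k<1$, then (9) gives $T\ge1$ and $x(T)\le\alpha_k$. Part 2 follows from (8) and (10).

**Randomized tests.** Suppose that $\ell$ has no atoms. Then neither does $R_n$ for any $n\ge1$, so $\alpha_k$ and $\pi_k$ are continuous in $k$. Moreover $\alpha_0=\gamma_0$, and both probabilities vanish as $k\to\infty$. So $\alpha_k$ takes every value in $(0,\gamma_0]$.

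Let $F$ be the least concave majorant in part 3. It is nondecreasing. We claim that $P_1(T\le K)\le F(x(T))$ for each $T=T_u$. This is clear if $T=0$.

If $T\ge1$, then $b\ge1-\gamma_0$ and $a+b\le1$, so $x(T)\le\gamma_0$. If $x(T)>0$, apply (10) with $k$ chosen so that $\alpha_k=x(T)$. If $x(T)=0$, then $a=0$ and (11) vanishes. This proves the claim.

By (8), (9), and Jensen's inequality, the power of any test is at most $F$ of its size.

Conversely, the points in part 3 form a compact set, so each point on the graph of $F$ is a mixture of two of them. The corresponding mixture of tests attains it, because the restart rule is optimal for all thresholds at once. ∎

### A.4. Proof of proposition 2

The process $\ln\max(R_n,1)$ is the random walk of log-likelihood ratios, reflected at 0. Measure time by $\theta^2n$. By Donsker's theorem, the walk converges to a Brownian motion with unit variance. Its drift is $-1/2$ under the null and $+1/2$ under the alternative. The horizon $\theta^2K$ converges to an independent exponential variable with mean $\tau$.

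Reflection and the running maximum are continuous maps. So $\alpha_k$ and $\pi_k$ converge to $E\,e^{-T/\tau}$, where $T$ is the time at which the reflected Brownian motion $B$ reaches $h$.

The computation of this expectation is classical (Taylor 1975). Let $w$ solve
$$\tfrac12w''\mp\tfrac12w'=w/\tau,\qquad w(0)=1,\quad w'(0)=0,$$
with the upper sign under the null. Then $e^{-t/\tau}w(B_t)$ is a bounded martingale up to $T$, so $E\,e^{-T/\tau}=1/w(h)$. The characteristic roots are $1+\varepsilon$ and $-\varepsilon$ under the null. They are $\varepsilon$ and $-(1+\varepsilon)$ under the alternative. Solving for $w$ gives the stated limits.

In the benchmark, the log-likelihood ratio converges to the unreflected Brownian motion at the exponential time. Its density is proportional to $\exp(\mp x/2-(\varepsilon+1/2)|x|)$. Integrating over $x>h$ gives the remaining formulas. ∎

### A.5. Proof of proposition 3

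**Upper bound.** Take any test of size at most $\alpha$. Let $f(n)$ be the expected rejection probability of the best report from $n$ draws of $P_1$. The function $f$ is nondecreasing, and the power is $Ef(K)$. Extend $f$ to the positive reals as a step function.

Fix $c>e^\eta$. Under the null, let the scientist keep each outcome with probability $\min(L/c,1)$. Compare this with an ideal procedure, in which each experiment yields a draw from $P_1$ with probability $1/c$ and nothing otherwise. For one experiment, the total variation distance between the two is at most
$$P_1(L>c)=\bar\Phi\left(\frac{\ln c}{\theta}-\frac\theta2\right)=m^{-(\ln c/\eta)^2+o(1)}=o(1/m).$$

Since $K/m$ is tight, the two procedures can be coupled to agree with probability tending to one. Hence $Ef(K')\le\alpha+o(1)$, where $K'$ is binomial with parameters $K$ and $1/c$.

The ratios $K/m$ and $K'/m$ converge to $\Lambda$ and $\Lambda/c$. The limits have continuous distribution functions, so the distribution functions converge uniformly. Since $f$ is monotone with values in $[0,1]$, it follows that, uniformly over tests,
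$$Ef(m\Lambda/c)\le\alpha+o(1),\qquad \text{power}=Ef(m\Lambda)+o(1).$$

By log-concavity, the likelihood ratio of $\Lambda$ to $\Lambda/c$ is nondecreasing. The Neyman–Pearson lemma then bounds the power by $P(\Lambda>q/c)+o(1)$. Letting $c\downarrow e^\eta$ gives the upper bound.

**Lower bound.** Define the cutoff $z_m$ by $m\bar\Phi(z_m)=\ln m$. Then $z_m\sim\sqrt{2\ln m}$, so $\bar\Phi(z_m-\theta)/\bar\Phi(z_m)\to e^\eta$.

Let $N$ be the number of the $K$ outcomes that exceed $z_m$. Given $K$, it is binomial. So $N/\ln m$ converges in distribution to $\Lambda$ under the null and to $e^\eta\Lambda$ under the alternative.

Reject when the number of reported outcomes above $z_m$ exceeds the upper $\alpha$-quantile of $N$ under the null. Suppression cannot raise this count, so the size is at most $\alpha$. The power converges to $P(e^\eta\Lambda>q)$.

For geometric resources, $\Lambda$ is standard exponential and $q=-\ln\alpha$. ∎

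### A.6. Proof of proposition 4

By theorem 1, the optimal test rejects for large values of $\sum_i(X_i-z_\theta)_+$, where $c=\exp(\theta z_\theta-\theta^2/2)$. Equation (1) can be written as
$$\frac m\theta\,E_0\left(e^{\theta(X-z_\theta)}-1\right)_+=\frac{1-e^{-\theta z_\theta+\theta^2/2}}{\theta}.$$
As functions of $z_\theta$, the left side is decreasing and the right side is increasing. As $\theta\to0$, they converge pointwise to the two sides of $m\,E_0(X-z)_+=z$. Hence $z_\theta\to z$.

Let $\psi=E_0(X-z)_+=z/m$. Integration by parts gives $E_0(X-z)_+^2=\bar\Phi(z)-z\psi$. Since $K$ has variance $m(1+m)$, the variance of one scientist's sum converges, under both hypotheses, to
$$m\,E_0(X-z)_+^2+m^2\psi^2=m\bar\Phi(z).$$
The alternative raises the mean of this sum by $m\theta\bar\Phi(z)(1+o(1))$.

Third moments are bounded, so Lyapunov's central limit theorem applies to the $J$ independent sums. The standardized shift converges to $t\sqrt{\bar\Phi(z)}$, which gives the stated power.

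In the benchmark, the total number of outcomes is $Jm(1+o(1))$ in probability, so the shift converges to $t$. ∎
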